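\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\B}{\mathcal B_2}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short approach to the bases admitting exactly two expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\B$ be the set of bases $q\in(1,2]$ in which some number has exactly two expansions with digits $0$ and $1$. Komornik and Kong proved that $\B$ is compact, that its second smallest element is its first accumulation point, and that it has infinitely many isolated points and infinitely many accumulation points below the Komornik--Loreti constant. We give a short proof of their theorem, based on one extremal choice of a periodic sequence and on the intermediate value theorem. One further derivative estimate yields their results on the derived sets and the local dimension of $\B$.
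\end{abstract}

\section{Introduction}\label{s1}

Fix a base $q\in(1,2]$. A sequence $c=c_1c_2\cdots$ of zeros and ones is an \emph{expansion} of its \emph{value}
\[
(c)_q:=\sum_{i\ge1}c_iq^{-i},
\]
and these values fill the interval $I_q:=[0,1/(q-1)]$. A sequence is \emph{doubly infinite} if it ends neither with $10^\infty$ nor with $01^\infty$. We write $\UU_q$ for the set of points of $I_q$ with only one expansion, and $\VV_q$ for the set of those with at most one doubly infinite expansion. The corresponding sets of bases are
\[
\UU:=\{q\in(1,2]:1\in\UU_q\}\quad\text{and}\quad\VV:=\{q\in(1,2]:1\in\VV_q\}.
\]

The study of unique expansions goes back to Erd\H os and his collaborators \cite{EJK}. Komornik and Loreti \cite{KL98,KL07} found the least element $q_{KL}\approx1.78723$ of $\UU$. They also showed that $\ov\UU$ is a Cantor set contained in $\VV$, and that $\min\VV$ is the Golden Ratio $\varphi$. The size of $\UU_q$ was studied by Glendinning and Sidorov \cite{GS}, and its topology by de Vries and Komornik \cite{DK}.

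Sidorov \cite{S} introduced the set
\[
\B:=\{q\in(1,2]:\text{some }x\in I_q\text{ has exactly two expansions}\}
\]
and determined how it begins.

\begin{theorem}[Sidorov]\label{tS}
Let $q_s\approx1.71064$ and $q_f\approx1.75488$ be the positive roots of $q^4=2q^2+q+1$ and $q^3=2q^2-q+1$. Then $\B\cap(1,q_f]=\{q_s,q_f\}$.
\end{theorem}

He asked whether $\B$ is closed, whether it is discrete below $q_{KL}$, and whether its Hausdorff dimension is less than one just above $q_{KL}$. Komornik and Kong \cite{KK} settled all three questions. The four theorems below are theirs (Theorems 1.3, 1.5, 1.7 and 1.9 of \cite{KK}); our contribution is a simpler way of proving them. The first extends a criterion of Sidorov.

\begin{theorem}\label{tA}
For $q\in(1,2]$, each of the following properties implies the others:
\begin{enumerate}[\upshape(i)]
\item $q\in\B$;
\item $1\in\UU_q-\UU_q$;
\item $1\in\ov{\UU_q}-\ov{\UU_q}$;
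\item $q\ne\varphi$ and $1\in\VV_q-\VV_q$.
\end{enumerate}
\end{theorem}

The next one is the main theorem. By a \emph{component} we always mean a connected component of $(1,2)\setminus\ov\UU$.

\begin{theorem}\label{tB}\mbox{}
\begin{enumerate}[\upshape(i)]
\item $\B$ is compact.
\item $\B$ contains $\VV\setminus\{\varphi\}$.
\item $\B$ accumulates at every point of $\VV\setminus\{\varphi\}$, and thus at infinitely many points of every component.
\item The least accumulation point of $\B$ is $q_f$.
\item $\B\cap(1,q_{KL})$ is a countable set of algebraic integers.
\item The isolated points of $\B\cap(1,q_{KL})$ form an infinite dense subset of it.
\end{enumerate}
\end{theorem}

\begin{remarks}
The closest later work known to us is that of Cai and Li \cite{CL}, who carry the method of \cite{KK} over to larger alphabets. Our proof departs from that method in three places.
\begin{itemize}
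\item For (ii), separate constructions are given in \cite{KK} for $\ov\UU\setminus\UU$ and $\VV\setminus\ov\UU$, each relying on the structure theory of these sets. Proposition \ref{pkey} treats both at once, without that theory.
\item For (iii), the argument of \cite{KK} uses a case analysis of the monotonicity of a family of power series. We need only the intermediate value theorem.
\item For (v) and (vi), the classification of unique expansions in \cite[Section 5]{KK} is replaced by the short Lemma \ref{lstep}.
\end{itemize}
Apart from the existence of expansions, our proof of Theorem \ref{tB} quotes only Theorem \ref{tS} and the description of $\VV$ in Lemma \ref{lV}. Both are older than \cite{KK} and are quoted there too.
\end{remarks}

For a closed set $E$, let $E^{(0)}:=E$, let $E^{(j+1)}$ be the set of accumulation points of $E^{(j)}$, and let $E^{(\infty)}:=\bigcap_jE^{(j)}$.

\begin{theorem}\label{tC}\mbox{}
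\begin{enumerate}[\upshape(i)]
\item $\ov\UU\subset\B^{(\infty)}$.
\item $\VV\setminus\{\varphi\}\subset\B^{(2)}$.
\item Both $\B^{(1)}$ and $\B^{(2)}$ have least element $q_f$.
\item Every component contains infinitely many accumulation points of $\B^{(j)}$, for all $j\ge0$.
\item Write $\VV\cap(1,q_{KL})=\{q_1<q_2<\cdots\}$. Then $q_{j+1}\le\min\B^{(2j)}<q_{2j+1}$ for $j\ge1$, and $\min\B^{(j)}\nearrow\min\B^{(\infty)}=q_{KL}$.
\item For all $j\ge0$, the isolated points of $\B^{(j)}\cap(1,q_{KL})$ form an infinite dense subset of it.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{KK}, part (v) is stated for $j\ge0$. For $j=0$ the lower bound holds by Theorem \ref{tS}, but the upper bound would read $q_s<\varphi$ and has to be omitted.
\end{remark}

\begin{theorem}\label{tD}
If $q\in\B$, then
$\displaystyle\lim_{\delta\to0}\dim_H\bigl(\B\cap(q-\delta,q+\delta)\bigr)\le2\dim_H\UU_q$.
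\end{theorem}

As $\dim_H\UU_{q_{KL}}=0$ by \cite{GS}, this answers the third question of Sidorov.

Section \ref{s2} sets up the tools, and Section \ref{s3} contains the key construction. Theorems \ref{tA} and \ref{tB} are proved in Sections \ref{s4} and \ref{s5}. Sections \ref{s6} and \ref{s7}, which the main theorem does not need, deal with Theorems \ref{tC} and \ref{tD}. We close with two questions in Section \ref{s8}.

\section{Unique expansions}\label{s2}

The results of this section are known in other forms \cite{EJK,KL07,DK,DKL22}. We prove the first two lemmas directly.

We give $\{0,1\}^{\mathbb N}$ the product topology. Sequences, and words of equal length, are ordered lexicographically. A bar denotes \emph{reflection}, which exchanges the digits $0$ and $1$ and reverses the order. The words $w^+$ and $w^-$ arise from $w$ by raising or lowering its last digit, and $|w|$ is the length of $w$.

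Define a continuous map $\tau$ by $\tau(0c):=c$ and $\tau(1c):=\ov c$. This is the symbolic tent map, whose relevance to unique expansions is known from \cite{AC,BCIT}. We have $\tau\ov c=\tau c$, and therefore, for $n\ge1$,
\[
\tau^nc=\begin{cases}c_{n+1}c_{n+2}\cdots&\text{if }c_n=0,\\[2pt] \ov{c_{n+1}c_{n+2}\cdots}&\text{if }c_n=1.\end{cases}
\]
In particular, $c$ is doubly infinite if and only if $\tau^nc\ne1^\infty$ for all $n\ge1$. Put
\[
\UU_q':=\{c:(\tau^nc)_q<1\text{ for all }n\ge1\},\qquad
\VV_q':=\{c:(\tau^nc)_q\le1\text{ for all }n\ge1\}.
\]
Both sets are mapped into themselves by $\tau$ and by reflection, $\VV_q'$ is compact, and
\begin{equation}\label{emono}
\UU_q'\subset\VV_q'\subset\UU_p'\quad\text{if }q<p.
\end{equation}
If $q<2$, then $(1^\infty)_q>1$, so all elements of $\VV_q'$ are doubly infinite. We also recall that for $q<2$ every point of $I_q$ has a doubly infinite expansion, for instance the quasi-greedy one \cite[Section 2]{DKL22}.

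\begin{lemma}\label{lbasic}\mbox{}
\begin{enumerate}[\upshape(i)]
\item $\UU_q'$ is the set of expansions of the points of $\UU_q$.
\item Let $q<2$. If $s<t$ are doubly infinite and one of them is in $\VV_q'$, then $(s)_q<(t)_q$.
\item If $q<2$, then $\VV_q=\{(c)_q:c\in\VV_q'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L:=1/(q-1)$. If $s<t$ first differ at the place $n$, then
\begin{equation}\label{ediff}
q^n\bigl((t)_q-(s)_q\bigr)=1+L-(\tau^ns)_q-(\tau^nt)_q.
\end{equation}
Under the assumptions of (ii), one of the subtracted terms is at most $1$ and the other is less than $L$. This proves (ii).

If $d$ first differs from a given $c$ at the place $n$, then $\tau^nd$ may be any sequence. By \eqref{ediff}, $d$ has the same value as $c$ exactly when $\tau^nd$ is an expansion of
\[
y:=1+L-(\tau^nc)_q\ge1.
\]
Such a $d$ exists if and only if $y\le L$, that is, $(\tau^nc)_q\ge1$. This proves (i).

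The inclusion $\supset$ in (iii) follows from (ii). Conversely, let $c$ be a doubly infinite expansion of $x\in\VV_q$. If $(\tau^nc)_q>1$ for some $n$, then $0<y<L$, so $y$ has an expansion with infinitely many zeros and ones. This gives a second doubly infinite expansion $d$ of $x$, which is impossible.
\end{proof}

For $q\in\VV\setminus\{2\}$, let $\alpha=\alpha(q)\in\VV_q'$ be the doubly infinite expansion of $1$. It starts with $1$, since otherwise $(\tau\alpha)_q=q>1$. By Lemma \ref{lbasic} (ii), a doubly infinite sequence $c$ satisfies
\begin{equation}\label{elex}
c\in\UU_q'\iff\tau^nc<\alpha\ \text{ for all }n\ge1,\qquad
c\in\VV_q'\iff\tau^nc\le\alpha\ \text{ for all }n\ge1.
\end{equation}

\begin{lemma}\label{ldense}
Let $q\in\VV\setminus\{2\}$. Every $c\in\UU_q'\setminus\{1^\infty\}$ is a limit of sequences $d\in\VV_q'$ with $(d)_q>(c)_q$. Hence, by reflection, $\UU_q'\subset(\VV_q')^{(1)}$.
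\end{lemma}

\begin{proof}
The set $Z:=\{n:c_n=0\}$ is infinite, and the numbers $\varepsilon_n:=q^{-n}(1-(\tau^nc)_q)$ are positive and tend to $0$. So infinitely many $n\in Z$ satisfy $\varepsilon_n\le\varepsilon_i$ for all $i\in Z$ with $i\le n$. For such an $n$ let $d:=c_1\cdots c_n\alpha$. Then $(d)_q=(c)_q+\varepsilon_n$, and for $1\le i\le n$ we have
\[
(\tau^id)_q=\begin{cases}(\tau^ic)_q+q^i\varepsilon_n\le1&\text{if }c_i=0,\\ (\tau^ic)_q-q^i\varepsilon_n<1&\text{if }c_i=1.\end{cases}
\]
Since $\tau^nd=\alpha\in\VV_q'$, it follows that $d\in\VV_q'$.
\end{proof}

We quote the following description of $\VV$ from \cite{KL07,DK,DKL16}.

\begin{lemma}\label{lV}\mbox{}
\begin{enumerate}[\upshape(i)]
\item $\min\VV=\varphi$, and $\ov\UU$ is a subset of $\VV$ without isolated points, with least element $q_{KL}$.
\item In each component, the elements of $\VV$ form a sequence $q_1<q_2<\cdots$ tending to the right endpoint. There are words $\omega_n$ ending with $1$ such that $\alpha(q_n)=(\omega_n^-)^\infty$, with least period $|\omega_n|$, and $\omega_{n+1}=\omega_n\ov{\omega_n}^{\,+}$.
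\item In the component $(1,q_{KL})$ we have $\omega_1=11$, $q_1=\varphi$ and $q_2=q_f$.
\end{enumerate}
\end{lemma}

It follows from (ii) that
\begin{equation}\label{eomega}
(\omega_n0^\infty)_{q_n}=1\quad\text{and}\quad\alpha(q_{n+1})=(\omega_n\ov{\omega_n})^\infty=\omega_n\ov{\alpha(q_{n+1})}.
\end{equation}

\section{Description of $\B$}\label{s3}

\begin{lemma}[Sidorov \cite{S}]\label{lcrit}
We have $q\in\B$ if and only if there are $a,b\in\UU_q'$ with
\begin{equation}\label{epair}
(a)_q-(b)_q=1.
\end{equation}
\end{lemma}

\begin{proof}
Given such $a$ and $b$, the number $(0a)_q=(1b)_q$ has no expansions other than $0a$ and $1b$. Conversely, if $u0a$ and $u1b$ are the only expansions of a number, then \eqref{epair} holds, and neither $(a)_q$ nor $(b)_q$ has a second expansion.
\end{proof}

If $(w0^\infty)_q=1$ for a word $w$ of length $m$, then $a=wc$ and $b=0^mc$ solve \eqref{epair} for every sequence $c$. Pairs of this shape appear in \cite{S} and \cite{KK}. The new point is a single rule for choosing $c$, valid in all the bases we need.

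\begin{proposition}\label{pkey}
Let $q\in\VV\setminus\UU$ and $q\ne\varphi$. Then $\alpha(q)=(w^-)^\infty$ for a word $w$ ending with $1$, whose length $m$ is the least period of $\alpha(q)$. Moreover, there is a sequence $c$ starting with $0$ such that $a=wc$ and $b=0^mc$ belong to $\UU_q'$ and satisfy \eqref{epair}.
\end{proposition}

\begin{proof}
Note that $q<2$, because $2\in\UU$. As $\alpha=\alpha(q)\in\VV_q'\setminus\UU_q'$, we have $\tau^n\alpha=\alpha$ for some $n\ge1$ by \eqref{elex}. With $u:=\alpha_1\cdots\alpha_n$, this means that $\alpha=u^\infty$ if $\alpha_n=0$, and $\alpha=(u\ov u)^\infty$ if $\alpha_n=1$. In both cases $\alpha$ has a period block ending with $0$, so the shortest one has the form $w^-$. From $1=(w^-\alpha)_q$ we get $(w0^\infty)_q=1$, and \eqref{epair} holds for every $c$.

Let $S$ be the following set of suffixes of $w$:
\[
S:=\{1\}\cup\{w_{i+1}\cdots w_m:1\le i<m,\ w_i=0\}.
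\]
For $v\in S$ put $\gamma(v):=(v\ov v)^\infty$, so that $\gamma(v)=v\ov{\gamma(v)}$. \emph{Let $\gamma$ be the largest of these sequences, and take $c:=\ov\gamma$.} Since $\gamma\ge(10)^\infty$, the sequence $c$ starts with $0$.

\medskip
\emph{First step: $\gamma(v)<\alpha$ for every $v\in S$.}
Let $k:=|v|$. We first show that $\alpha_1\cdots\alpha_k\ge v$. This is clear for $v=1$. Otherwise $v^-\alpha=\tau^{m-k}\alpha\le\alpha$, so $\alpha_1\cdots\alpha_k\ge v^-$. Equality here would give $\alpha=v^-\tau^k\alpha\le v^-\alpha\le\alpha$, and $\alpha$ would have the period $k<m$.

It follows that $\alpha\ge v\ov\alpha$: either $\alpha_1\cdots\alpha_k>v$, or $\alpha=v\ov{\tau^k\alpha}\ge v\ov\alpha$. Now suppose that $\gamma(v)\ge\alpha$. Then
\[
\gamma(v)=v\ov{\gamma(v)}\le v\ov\alpha\le\alpha,
\]
so $\alpha=(v\ov v)^\infty$. If $v=1$, this means that $q=\varphi$, which is excluded. Otherwise $m$ divides $2k$ and $k<m$, so $m=2k$. But then $w_{m-k}=\alpha_k=1$, contrary to $v\in S$.

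\medskip
\emph{Second step: $a,b\in\UU_q'$.}
Both sequences are doubly infinite, so we may use \eqref{elex}. We have $\tau^ma=\gamma<\alpha$. For $1\le i<m$, put $u:=w_{i+1}\cdots w_m$. Then
\begin{align*}
\tau^ia&=u\ov\gamma\le u\ov{\gamma(u)}=\gamma(u)<\alpha&&\text{if }w_i=0,\\
\tau^ia&=\ov u\gamma<\ov{u^-\alpha}=\tau^i\alpha\le\alpha&&\text{if }w_i=1.
\end{align*}
Write $\gamma=\gamma(v)$ with $v\in S$, and let $k:=|v|$. As $v$ is a suffix of $w$ and $v\ov\gamma=\gamma$, we have $a=w_1\cdots w_{m-k}\gamma$. Hence $\tau^{m+1}a=\tau\gamma=\tau^{m-k+1}a$, and the later iterates of $a$ only repeat those already checked.

Finally, $\tau^ib$ starts with $0$ for $1\le i\le m$, and $\tau^{m+1}b=\tau\gamma=\tau^{m+1}a$. So all iterates of $b$ are less than $\alpha$ as well.
\end{proof}

\begin{example}
For $w=111$ and for $w=1101$ we have $S=\{1\}$ and $c=(01)^\infty$. For $w=11010011$ we have $S=\{1,11,011,10011\}$ and $c=(0011)^\infty$.
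\end{example}

\section{Proof of Theorem \ref{tA} and Theorem \ref{tB} (i)--(iv)}\label{s4}

\begin{proof}[Proof of Theorem \ref{tB} (ii)]
We apply Lemma \ref{lcrit}. If $q\in\UU$, let $a$ be the expansion of $1$ and $b:=0^\infty$. Otherwise take $a$ and $b$ from Proposition \ref{pkey}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
All four properties hold for $q=2$, so let $q<2$. Lemma \ref{lcrit} gives (i)$\Leftrightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(iv). By Lemma \ref{lbasic} (iii) the set $\VV_q$ is compact, so it contains $\ov{\UU_q}$. It remains to see that (iii) fails for $q=\varphi$. Let $c\in\UU_\varphi'$ and $n\ge1$. If $\tau^nc$ started with $1$, we would have $\tau^nc=1\ov{\tau^{n+1}c}>1(01)^\infty=\alpha(\varphi)$. So all these iterates start with $0$, and $c$ is constant. Thus $\UU_\varphi=\{0,\varphi\}$.

(iv)$\Rightarrow$(i). Let $a,b\in\VV_q'$ satisfy \eqref{epair}. If both lie in $\UU_q'$, then $q\in\B$. If not, some iterate of $a$ or $b$ is an element of $\VV_q'$ of value $1$. Then $q\in\VV\setminus\{\varphi\}\subset\B$.
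\end{proof}

\begin{proof}[Proof of Theorem \ref{tB} (i), (iii) and (iv)]
(i) Let $p_k\in\B$ and $p_k\to q$. Then $q\ge q_s>\varphi$, and we may assume that $q<2$. Choose a pair for each $p_k$ by Lemma \ref{lcrit}. Along a subsequence, these pairs converge to some $(a,b)$. Since $(\tau^nc)_p$ is jointly continuous in $c$ and $p$, the limits $a,b$ lie in $\VV_q'$ and satisfy \eqref{epair}. So $q\in\B$ by Theorem \ref{tA}.

(iii) The base $2$ is an accumulation point of $\ov\UU\subset\B$ by Lemma \ref{lV} (i). Let $q\in\VV\setminus\{\varphi,2\}$ and $q<r<2$. The pair used in the proof of (ii) satisfies $a\ne1^\infty$ and $a_i\ge b_i$ for all $i$. Hence $(a)_r-(b)_r<(a)_q-(b)_q=1$. By Lemma \ref{ldense} there is an $a'\in\VV_q'$ close to $a$ such that
\[
(a')_r-(b)_r<1<(a')_q-(b)_q.
\]
By the intermediate value theorem,
\begin{equation}\label{eivt}
(a')_p-(b)_p=1\quad\text{for some }p\in(q,r).
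\end{equation}
As $a',b\in\VV_q'\subset\UU_p'$, we have $p\in\B$. Since $r$ was arbitrary, $\B$ accumulates at $q$. The assertion on components follows from Lemma \ref{lV} (ii).

(iv) Since $q_f\in\VV\setminus\{\varphi\}$, this follows from (iii) and Theorem \ref{tS}.
\end{proof}

\section{Unique expansions below $q_{KL}$: proof of Theorem \ref{tB} (v)--(vi)}\label{s5}

In this section $q_n$ and $\omega_n$ refer to the component $(1,q_{KL})$. We put $\omega_0:=1$, so that the second formula of \eqref{eomega} also holds for $n=0$. Consider the increasing sequence of compact sets
\[
X_0:=\{0^\infty,1^\infty\},\qquad X_n:=\VV_{q_n}'\quad(n\ge1).
\]
The content of the next lemma is known \cite{GS,DK,DKL22}, but it has a quick proof.

\begin{lemma}\label{lstep}
Let $n\ge0$ and $c\in X_{n+1}\setminus X_n$. Then $\tau^kc=\alpha(q_{n+1})$ for some $k\ge1$, and $c$ is isolated in $X_{n+1}$.
\end{lemma}

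\begin{proof}
Write $w:=\omega_n$, $m:=|w|$ and $\alpha:=\alpha(q_{n+1})=w\ov\alpha$. By \eqref{elex}, $\tau^kc\le\alpha$ for all $k\ge1$. If some $\tau^kc$ starts with $w$, then
\[
\tau^kc=w\ov{\tau^{k+m}c}\ge w\ov\alpha=\alpha,
\]
so $\tau^kc=\alpha$. The same applies to any element of $X_{n+1}$ that shares its first $k+m$ digits with $c$. Such an element therefore equals $c$, and $c$ is isolated.

Suppose instead that every $\tau^kc$, $k\ge1$, starts with a word of length $m$ smaller than $w$. If $n=0$, then $c$ is constant, contrary to $c\notin X_0$. If $n\ge1$, put $p:=q_n$ and $M:=\sup_{k\ge1}(\tau^kc)_p$. Then $M>1$, because $c\notin X_n$. Let $t=\tau^kc$, and let $j$ be the first place where $t$ and $w$ differ. Then $t_j=0$ and $w_j=1$, so by \eqref{eomega}
\[
(t)_p=(w_1\cdots w_j0^\infty)_p+p^{-j}\bigl((\tau^jt)_p-1\bigr)\le1+\frac{M-1}{p}.
\]
Taking the supremum over $k$ gives $M-1\le(M-1)/p$, a contradiction.
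\end{proof}

\begin{proof}[Proof of Theorem \ref{tB} (v) and (vi)]
(v) By Lemma \ref{lstep} and induction, all elements of every $X_n$ are eventually periodic. Let $q\in\B\cap(1,q_{KL})$, and let $a,b\in\UU_q'$ satisfy \eqref{epair}. Since $q<q_n$ for some $n$, we have $a,b\in X_n$. If $k$ is a common preperiod and $l$ a common period of $a$ and $b$, then
\[
x^k(x^l-1)\bigl(1-(a)_x+(b)_x\bigr)
\]
is a monic polynomial in $x$ with integer coefficients, and it vanishes at $q$.

(vi) The set $E:=\B\cap(1,q_{KL})$ is countable by (v) and locally compact by (i). By Baire's theorem its isolated points are dense in it. As $E$ is infinite by (ii), there are infinitely many of them.
\end{proof}

The proof of the main theorem is now complete.

\section{Proof of Theorem \ref{tC}}\label{s6}

For arbitrary sequences $a$ and $b$, the bases solving \eqref{epair} are the zeros of
\[
g_{a,b}(x):=x^3\bigl(1-(a)_x+(b)_x\bigr).
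\]
The following estimate is an elementary instance of transversality for power series, an idea familiar from Solomyak's work \cite{So}.

\begin{lemma}\label{ltrans}
We have $g_{a,b}'(x)\ge1$ for all $x\ge\varphi$.
\end{lemma}

\begin{proof}
Since $|a_i-b_i|\le1$, termwise differentiation gives $g_{a,b}'(x)\ge3x^2-2x-1-(x-1)^{-2}$. The right side is increasing for $x>1$ and equals $1$ at $\varphi$.
\end{proof}

\begin{lemma}\label{lrank}
Let $\varphi\le q<p<2$, $a\in(\VV_q')^{(i)}$ and $b\in(\VV_q')^{(j)}$. If $g_{a,b}(p)=0$, then $p\in\B^{(i+j)}$.
\end{lemma}

\begin{proof}
We use induction on $i+j$. The case $i=j=0$ follows from \eqref{emono} and Lemma \ref{lcrit}. Assume that $i\ge1$; the case $j\ge1$ is the same. Let $a'\ne a$ tend to $a$ within $(\VV_q')^{(i-1)}$. Then $g_{a',b}(p)\to0$, and $g_{a',b}(p)\ne0$ because $a$ is a unique expansion in base $p$. By Lemma \ref{ltrans}, for $a'$ close to $a$ the function $g_{a',b}$ has a zero $p'\in(q,2)$ with $0<|p'-p|\le|g_{a',b}(p)|$. These zeros tend to $p$, and they lie in $\B^{(i+j-1)}$ by the induction hypothesis.
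\end{proof}

\begin{proposition}\label{pexist}
In every component, $\B^{(n)}$ meets $(q_n,q_{n+1})$ for all $n\ge4$.
\end{proposition}

\begin{proof}
Put $q:=q_n$, $r:=q_{n+1}$, $w:=\omega_n$, $m:=|w|$ and $\alpha:=\alpha(r)=w\ov\alpha$. Let $c$ be given by Proposition \ref{pkey} for the base $q$. Let $d:=0^k(10)^\infty$, where $k$ is the least integer with $d<c$. As $c$ starts with $0$, we have $k\ge1$, and minimality gives $0c\le d$. Set $a:=wc$ and $b:=0^md$.

We claim that also $0c<\ov\alpha$. The word $v:=\omega_{n-2}$ starts with $\omega_2$, and hence with $1^s0$ for some $s\ge1$. The recursion gives $w=v\,\ov v^{\,+}\,\ov v\,v$, so $vc=\tau^{3|v|}a<\alpha$ by \eqref{emono} and \eqref{elex}. Since $\alpha$ starts with $v0^s$, the sequence $c$ starts with $0^s$. As $\ov\alpha$ starts with $0^s1$, the claim follows.

Lemma \ref{lbasic} (ii) now gives $(d)_q<(c)_q$ and $(c)_r\le2(0c)_r<(d)_r+(\ov\alpha)_r$. By \eqref{eomega},
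\begin{align*}
(a)_q-(b)_q&=1+q^{-m}\bigl((c)_q-(d)_q\bigr)>1,\\
(a)_r-(b)_r&=1+r^{-m}\bigl((c)_r-(d)_r-(\ov\alpha)_r\bigr)<1.
\end{align*}
So $g_{a,b}$ has a zero $p\in(q,r)$.

All iterates of $b$ have the form $0^j(10)^\infty$, so $b\in\UU_{q_2}'$ because $q_2>\varphi$. Repeated use of Lemma \ref{ldense} and \eqref{emono} gives
\[
b\in(\VV_{q_2}')^{(1)}\subset(\VV_{q_3}')^{(2)}\subset\cdots\subset(\VV_{q}')^{(n-1)}\quad\text{and}\quad a\in\UU_q'\subset(\VV_q')^{(1)}.
\]
Hence $p\in\B^{(n)}$ by Lemma \ref{lrank}.
\end{proof}

\begin{proposition}\label{pempty}
In the component $(1,q_{KL})$, we have $\B^{(2n)}\cap(1,q_{n+1})=\emptyset$ for all $n\ge1$.
\end{proposition}

\begin{proof}
We show by induction on $j\le2n$ that each $p\in\B^{(j)}\cap(1,q_{n+1})$ is a zero of some $g_{a,b}$ with $(a,b)\in X_k\times X_l$ and $k+l\le2n-j$. For $j=0$ this holds because $\UU_p'\subset\UU_{q_{n+1}}'\subset X_n$ by Lemma \ref{lstep}.

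Let $p<q_{n+1}$ be a limit of distinct points of $\B^{(j)}$. Along a subsequence, their pairs lie in a fixed $X_k\times X_l$ with $k+l\le2n-j$ and converge to some $(a,b)$. Then $g_{a,b}(p)=0$. These pairs are distinct by Lemma \ref{ltrans}, so $a$ is not isolated in $X_k$ or $b$ is not isolated in $X_l$. In the first case $k\ge1$ and $a\in X_{k-1}$ by Lemma \ref{lstep}. In the second case $b\in X_{l-1}$ likewise. This completes the induction.

For $j=2n$ both $a$ and $b$ are constant, which forces $p=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
(i) The set $\ov\UU\subset\B$ has no isolated points.

(ii) By (i) we may assume that $q<2$. In \eqref{eivt} we have $a'\in\VV_q'$ and $b\in\UU_q'\subset(\VV_q')^{(1)}$, so $p\in\B^{(1)}$ by Lemma \ref{lrank}. Letting $r\searrow q$ gives $q\in\B^{(2)}$.

(iii) Combine (ii) with Theorem \ref{tB} (iv).

(iv) By Proposition \ref{pexist}, $\B^{(j+1)}$ meets $(q_n,q_{n+1})$ for all large $n$.

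(v) The lower bound is Proposition \ref{pempty}. The upper bound follows from (iii) for $j=1$, and from Proposition \ref{pexist} for $j\ge2$. The limit relation holds because $q_j\nearrow q_{KL}$ and $q_{KL}\in\B^{(\infty)}$ by (i).

(vi) The set $\B^{(j)}\cap(1,q_{KL})$ is countable, locally compact and, by (iv), infinite. Baire's theorem applies as in Section \ref{s5}.
\end{proof}

\section{Local dimension of $\B$: proof of Theorem \ref{tD}}\label{s7}

Let $N_k(q)$ be the number of words of length $k$ that occur in elements of $\UU_q'$. Like \cite{KK}, we use the following theorem of Komornik, Kong and Li \cite{KKL}; see also Allaart and Kong \cite{AK}. The limit $h(q):=\lim_kk^{-1}\log N_k(q)$ exists and is continuous on $(1,2]$, and $\dim_H\UU_q=h(q)/\log q$.

\begin{proof}[Proof of Theorem \ref{tD}]
Let $0<\delta<q-\varphi$, $r:=\min\{q+\delta,2\}$ and $E:=\B\cap(q-\delta,q+\delta)$. To each $p\in E$ attach a pair $a,b\in\UU_p'\subset\UU_r'$ with $g_{a,b}(p)=0$. If the pairs $(a,b)$ and $(a',b')$ attached to $p$ and $p'$ agree in their first $k$ digits, then Lemma \ref{ltrans} gives
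\[
|p-p'|\le|g_{a,b}(p')|=|g_{a,b}(p')-g_{a',b'}(p')|\le\frac{16}{\varphi-1}\,(q-\delta)^{-k}.
\]
So for every $k$ we can cover $E$ by $N_k(r)^2$ sets of at most this diameter. Therefore $\dim_HE\le2h(r)/\log(q-\delta)$, and it remains to let $\delta\to0$.
\end{proof}

\section{Final remarks}\label{s8}

The covering in Section \ref{s7} shows that Theorem \ref{tD} remains true with the upper box dimension on the left side.

Our proof of Theorem \ref{tB} (iii) approaches each $q\in\VV\setminus\{\varphi,2\}$ from the right. It says nothing about the following question from \cite{KK}.

\medskip
\noindent\textbf{Question 1.} Are the bases $q_n\in(1,q_{KL})$, $n\ge3$, isolated from the left in $\B$?
\medskip

The map $\tau$ is particular to two digits.

\medskip
\noindent\textbf{Question 2.} Is there a version of Proposition \ref{pkey} for the alphabets $\{0,\ldots,M\}$ that gives an equally short proof of the results of \cite{CL}?

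\end{document}
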